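\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{eje}[prop]{Example}

\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

\title[The variational principle for quotients of Birkhoff sums]{A short proof of the variational principle for quotients of Birkhoff sums for countable Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iommi and Jordan expressed the Hausdorff dimension of the level sets of a quotient of Birkhoff sums, for an expanding map with countably many branches, in terms of invariant measures. We give an elementary proof of their theorem. The lower bound is obtained for every level set by concatenating independent random words and applying the strong law of large numbers. The argument also shows that the exact form of the variational principle can fail for at most two values in the interior of the domain.
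\end{abstract}

\maketitle

\section{Introduction}

A basic question in multifractal analysis asks for the Hausdorff dimension of the set of points at which a dynamical average has a given limit. The expected answer is a conditional variational principle: the dimension is the supremum of entropy over Lyapunov exponent among the invariant measures having that average. For expanding maps with finitely many branches such formulas can be found in \cite{bs,flw}. With countably many branches the repeller is not compact and the potentials may be unbounded, and one may have to admit measures whose averages are only close to the given value. Birkhoff averages in this setting are treated in \cite{flm,fjlr,ij1,jt}, and quotients of Birkhoff sums by Iommi and Jordan in \cite{ij}. The purpose of this note is to give a short proof of the variational principle of \cite{ij}.

We begin with the class of maps to which it applies.

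\begin{defi}
Let $I_1,I_2,\ldots\subset[0,1]$ be closed intervals with disjoint interiors, arranged monotonically, whose endpoints accumulate only at $0$. A map $T:\bigcup_iI_i\to[0,1]$ is called EMR (expanding-Markov-Renyi) when
\begin{enumerate}
\item it is $C^2$ in the interior of each $I_i$;
\item there are $\xi>1$ and $N\in\N$ with $|(T^n)'|>\xi^n$ for all $n\ge N$;
\item it is Markov and is coded by the full shift on $\N$;
\item $|T''(x)|/(|T'(y)||T'(z)|)$ is bounded over $i\in\N$ and $x,y,z\in I_i$.
\end{enumerate}
\end{defi}

The \emph{repeller} $\Lambda$ consists of the points at which all iterates of $T$ are defined. Write $\mathcal R$ for the class of locally H\"older potentials on $\Lambda$ (see Section~\ref{coding}) that are bounded below, and $\mathcal R_\eta$ for those bounded below by $\eta>0$. Given $\phi\in\mathcal R$ and $\psi\in\mathcal R_\eta$, put $S_n\phi=\sum_{i=0}^{n-1}\phi\circ T^i$ and
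\[
J(\alpha)=\Big\{x\in\Lambda:\lim_{n\to\infty}\frac{S_n\phi(x)}{S_n\psi(x)}=\alpha\Big\},\qquad b(\alpha)=\dimH J(\alpha).
\]
Let $\alpha_m$ and $\alpha_M$ be the infimum and the supremum of the limits that occur. Let $\underline\alpha$ and $\overline\alpha$ be the infimum and the supremum of the real numbers of the form $\lim_n\phi(x_n)/\psi(x_n)$ with $x_n\to0$, and set
\[
E=[\underline\alpha,\overline\alpha],\qquad U=(\alpha_m,\alpha_M)\setminus E.
\]
The $T$-invariant probability measures that integrate $\psi$ and $\log|T'|$ form a set $\tilde\M(T)$. Such a measure has entropy $h(\mu)$ and Lyapunov exponent $\lambda(\mu)=\int\log|T'|\dd\mu$. Define
\begin{align*}
\delta(\alpha)&=\sup_{\mu\in\tilde\M(T)}\Big\{\frac{h(\mu)}{\lambda(\mu)}:\frac{\int\phi\dd\mu}{\int\psi\dd\mu}=\alpha\Big\},\\
\delta^*(\alpha)&=\lim_{\epsilon\to0}\ \sup_{\mu\in\tilde\M(T)}\Big\{\frac{h(\mu)}{\lambda(\mu)}:\Big|\frac{\int\phi\dd\mu}{\int\psi\dd\mu}-\alpha\Big|<\epsilon\Big\}.
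\end{align*}

\begin{teo}[Iommi and Jordan \cite{ij}]\label{main}
Let $T$ be an EMR map, $\phi\in\mathcal R$ and $\psi\in\mathcal R_\eta$. Then $b(\alpha)=\delta(\alpha)$ for every $\alpha\in U$, and $b(\alpha)=\delta^*(\alpha)$ for every $\alpha\in E\cap(\alpha_m,\alpha_M)$.
\end{teo}

Our proof gives slightly more. Consider the extended real numbers
\begin{align*}
\beta^+&=\inf\Big\{\beta\in\R:\frac{\phi-\beta\psi}{\log|T'|}\text{ is bounded above near }0\Big\},\\
\beta^-&=\sup\Big\{\beta\in\R:\frac{\phi-\beta\psi}{\log|T'|}\text{ is bounded below near }0\Big\}.
\end{align*}

\begin{teo}\label{two}
Under the same assumptions, $b(\alpha)=\delta(\alpha)$ for every $\alpha\in(\alpha_m,\alpha_M)$ other than $\beta^-$ and $\beta^+$.
\end{teo}

\begin{eje}
Let $T$ be the Gauss map and $\psi$ the first continued fraction digit. Let $\phi=\psi$ where this digit is even and $\phi=0$ elsewhere. Then $[\alpha_m,\alpha_M]=E=[0,1]$, so $U$ is empty. Since $\beta^-=0$ and $\beta^+=1$, Theorem~\ref{two} still gives $b=\delta$ on $(0,1)$.
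\end{eje}

The main difficulty in Theorem~\ref{main} is the lower bound, for which \cite{ij} has two separate arguments. On $U$ it uses the approximation of the pressure by compact subsystems, their equilibrium states and the dimension formula for ergodic measures. On $E$ it also glues together a sequence of ergodic measures, following Gelfert and Rams \cite{gr}. This requires the Birkhoff, Shannon--McMillan--Breiman and Egorov theorems, and switching times subject to six inductive conditions. Iommi, Jordan and Todd \cite{ijt} obtain the formula with $\delta$ for the recurrent part of more general maps, again through the pressure, assuming a bound on the averages of $\psi$ over the level set. For $\psi\equiv1$, Fan, Jordan, Liao and Rams \cite{fjlr} prove the formula with $\delta^*$ by gluing Bernoulli measures at inductively chosen times, with the ergodic theorem and a deviation estimate at each transition. Jaerisch and Takahasi \cite{jt} extend it to non-uniformly expanding maps by a Moran construction.

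We use a single construction for all $\alpha$. A point is built from independent random words whose lengths grow slowly, and all estimates are made in terms of the number $m$ of words. Distortion, random fluctuations, an unfinished word and the passage from cylinders to intervals each cost $O(m)$, which is negligible against the total length. So there are no transitions to estimate and no inductive choices. We need neither thermodynamic formalism nor ergodic measures, and the only limit theorem used is Kolmogorov's strong law.

Several ingredients come from earlier work. Concatenating increasingly accurate measures is the idea of \cite{gr}, and Lemma~\ref{words} is a form of the Bernoulli approximation in \cite[Section 3.1]{fjlr}. Laws of large numbers are a familiar tool for non-stationary measures in dimension theory; see \cite{bat,he} and, for continued fractions, \cite{flm}. The covering argument for the upper bound is a shortened version of the one in \cite{ij}. The use of convex combinations to compare $\delta^*$ with $\delta$ also comes from \cite{ij}; we obtain Theorem~\ref{two} by letting the correcting measure vary.

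Section~\ref{prelim} fixes notation and recalls standard facts. The upper bound is proved in Section~\ref{upper} and the lower bound in Section~\ref{lower}.

\section{Preliminaries}\label{prelim}

From now on $\alpha\in(\alpha_m,\alpha_M)$ is fixed, and
\[
f=\phi-\alpha\psi,\qquad \ell=\log|T'|.
\]
Thus $x\in J(\alpha)$ means that $S_nf(x)=o(S_n\psi(x))$, and the supremum in $\delta^*(\alpha)$ runs over
\[
\M_\epsilon=\Big\{\mu\in\tilde\M(T):f\in L^1(\mu),\ \Big|\int f\dd\mu\Big|<\epsilon\int\psi\dd\mu\Big\}.
\]

\subsection{Symbolic coding of EMR maps}\label{coding}
Let $\sigma$ be the shift on $\Sigma=\N^\N$ and $\pi:\Sigma\to[0,1]$ the coding map, which identifies $\Sigma$ with $\Lambda$ up to countable sets. As in \cite{ij}, potentials and invariant measures are read on $\Sigma$ through $\pi$, and we keep the same names for them. For a word $w\in\N^n$, let $[w]\subset\Sigma$ be its cylinder, $\overline w=www\cdots$ its periodic point, and $I_w\supset\pi[w]$ the corresponding closed interval of monotonicity of $T^n$. For the empty word, $I_w=[0,1]$. If neither of two words is a prefix of the other, their intervals have disjoint interiors. By expansion, $|I_w|\le\xi^{-n}$ for $n\ge N$. The first $n$ symbols of $x\in\Sigma$ form the word $x|n$.

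A potential is \emph{locally H\"older} if there are $A>0$ and $0<\gamma<1$ such that it oscillates by at most $A\gamma^n$ on every cylinder of length $n\ge1$. By the Renyi condition (4), $\ell$ has this property. Summing the oscillations and using the mean value theorem gives the usual distortion bounds: there is $C>0$ such that
\begin{equation}\label{dist}
|S_ng(x)-S_ng(y)|\le C,\qquad \big|S_n\ell(x)+\log|I_w|\big|\le C
\end{equation}
for all $n\ge1$, $w\in\N^n$, $x,y\in[w]$ and $g\in\{f,\psi,\ell\}$. In particular, these potentials are bounded on each branch, $\ell$ tends to infinity at $0$, and $\lambda(\mu)\ge\log\xi$ for $\mu\in\tilde\M(T)$.

Since $\alpha<\alpha_M$ and $S_n\psi\ge n\eta$, there are $x$ and $n$ with $S_nf(x)>C$. By \eqref{dist}, the invariant probability measure $\nu^+$ on the orbit of $\overline{x|n}$ has $\int f\dd\nu^+>0$. Likewise $\alpha>\alpha_m$ gives a periodic measure $\nu^-$ with $\int f\dd\nu^-<0$. A convex combination of the two gives $f$ integral zero, so $0\le\delta(\alpha)\le\delta^*(\alpha)$.

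\subsection{Entropy and the law of large numbers}
For a probability vector $p$ put $H(p)=-\sum_wp(w)\log p(w)\in[0,\infty]$. We use three standard properties of entropy.
\begin{enumerate}
\item[(H1)] The map $\mu\mapsto h(\mu)$ is affine.
\item[(H2)] If $\mu$ is invariant and $p(w)=\mu[w]$ for $w\in\N^n$, then $H(p)\ge nh(\mu)$.
\item[(H3)] If $p$ is a finitely supported probability vector on $\N^n$, and $\nu$ is the associated Bernoulli measure for $\sigma^n$, then $\mu=\frac1n\sum_{i=0}^{n-1}\nu\circ\sigma^{-i}$ is invariant and $nh(\mu)=H(p)$.
\end{enumerate}
Kolmogorov's strong law \cite[Section X.7]{fe} states that independent real random variables $X_k$ with $\sum_k\operatorname{Var}(X_k)/k^2<\infty$ satisfy $\sum_{k\le m}(X_k-\mathbb EX_k)=o(m)$ almost surely. It applies whenever $|X_k|\le Mk^{1/4}$ for a constant $M$.

\subsection{Hausdorff dimension}
We write $\mathcal H^t$ for $t$-dimensional Hausdorff measure. The mass distribution principle (see \cite{fa}) will be used in the following form.

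\begin{lema}\label{mass}
Let $\nu$ be a probability measure on $\Sigma$, let $0=N_0<N_1<\cdots$ be integers and let $t>0$. Suppose that $\nu(X)>0$ and that
\[
\sup_{m\ge0}\frac{\nu[x|N_m]}{|I_{x|N_{m+1}}|^t}<\infty\quad\text{for every }x\in X.
\]
Then $\dimH\pi(X)\ge t$.
\end{lema}

\begin{proof}
Passing to a subset of positive measure, we may assume that the supremum is at most a constant $D$ on $X$. Let $V$ be an interval of length $r\in(0,1)$. To each $x\in X\cap\pi^{-1}V$ assign the word $w=x|N_m$, where $m$ is the last index with $|I_{x|N_m}|>r$. Then $\nu[w]\le Dr^t$. Discard every assigned word that has another one as a proper prefix. The remaining cylinders still cover $X\cap\pi^{-1}V$. Their intervals have disjoint interiors, meet $V$ and are longer than $V$, so there are at most two of them. Hence $\nu(X\cap\pi^{-1}V)\le2D|V|^t$. Summing over a cover of $\pi(X)$ gives $\mathcal H^t(\pi(X))\ge\nu(X)/(2D)>0$.
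\end{proof}

\section{Proof of the upper bound of Theorem \ref{main}}\label{upper}

We first compare $\delta^*$ with $\delta$, and then show that $b\le\delta^*$.

\begin{lema}\label{U}
If $\alpha\in U$ then $\alpha\notin\{\beta^-,\beta^+\}$.
\end{lema}

\begin{proof}
As $\alpha$ is not a limit value of $\phi/\psi$ at $0$, there is $c>0$ with $|f|\ge2c\psi$ near $0$. There $(\phi-\beta\psi)/f\in[\frac12,\frac32]$ whenever $|\beta-\alpha|<c$. So each of the sets defining $\beta^\pm$ contains either all of $(\alpha-c,\alpha+c)$ or none of it, and $\alpha$ is neither its infimum nor its supremum.
\end{proof}

\begin{lema}\label{exact}
If $\alpha\notin\{\beta^-,\beta^+\}$ then $\delta^*(\alpha)=\delta(\alpha)$.
\end{lema}

\begin{proof}
Put $\rho(\mu)=\int f\dd\mu/\lambda(\mu)$ and choose $\mu_j\in\M_{1/j}$ with $h(\mu_j)/\lambda(\mu_j)\to\delta^*(\alpha)$. Along a subsequence the sign of $\rho(\mu_j)$ is constant. We treat the case $\rho(\mu_j)\le0$; the other is its mirror image, with $-f,\beta^-,\nu^-$ in the roles of $f,\beta^+,\nu^+$. We claim that there are periodic measures $\nu_j$ with
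\[
\rho(\nu_j)>0\quad\text{and}\quad\theta_j:=|\rho(\mu_j)|/\rho(\nu_j)\to0.
\]

If $\alpha<\beta^+$, then $f/\ell$ is unbounded above near $0$. By \eqref{dist} it is also unbounded above on the fixed points, and we take the $\nu_j$ to be suitable Dirac masses.

If $\alpha>\beta^+$, there are $\beta<\alpha$ and constants $A,A'$ such that
\[
f+(\alpha-\beta)\psi=\phi-\beta\psi\le A\ell+A'
\]
everywhere, with $A'$ accounting for the finitely many branches away from $0$. Integrating gives $(\alpha-\beta-\frac1j)\int\psi\dd\mu_j\le A\lambda(\mu_j)+A'$. Since $\lambda(\mu_j)\ge\log\xi$, we get $\int\psi\dd\mu_j=O(\lambda(\mu_j))$. Hence $\rho(\mu_j)=O(1/j)$, and $\nu_j=\nu^+$ will do.

Now normalise $\mu_j/\lambda(\mu_j)+\theta_j\nu_j/\lambda(\nu_j)$ to a probability measure $\mu_j'\in\tilde\M(T)$. Then $\int f\dd\mu_j'=0$, and by (H1)
\[
\delta(\alpha)\ge\frac{h(\mu_j')}{\lambda(\mu_j')}=\frac1{1+\theta_j}\,\frac{h(\mu_j)}{\lambda(\mu_j)}\longrightarrow\delta^*(\alpha).\qedhere
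\]
\end{proof}

\begin{prop}\label{ub}
We have $b(\alpha)\le\delta^*(\alpha)$.
\end{prop}

\begin{proof}
Given $0<s<b(\alpha)$ and $\epsilon>0$, we find $\mu\in\M_\epsilon$ with $h(\mu)\ge s\lambda(\mu)$. Let $W_n$ be the set of $w\in\N^n$ such that $|S_nf|<\epsilon S_n\psi$ throughout $[w]$. By \eqref{dist} and $S_n\psi\ge n\eta$, every $x\in J(\alpha)$ has $x|n\in W_n$ for all large $n$. So for some $k$ the points having this property for all $n\ge k$ form a set of dimension greater than $s$. For each $n\ge k$ this set is covered by the intervals $I_w$, $w\in W_n$, whose lengths tend to zero uniformly. Therefore $\sum_{w\in W_n}|I_w|^s\to\infty$.

Choose $n$ and a finite set $W\subset W_n$ with $Z:=\sum_{w\in W}|I_w|^s\ge e^{sC}$. Put $p(w)=|I_w|^s/Z$ on $W$, and let $\nu$ and $\mu$ be as in (H3). These measures involve finitely many symbols, and $n\int g\dd\mu=\int S_ng\dd\nu$ for $g=f,\psi,\ell$. Hence $\mu\in\M_\epsilon$, and by \eqref{dist}
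\[
nh(\mu)=\log Z-s\sum_{w\in W}p(w)\log|I_w|\ge sC+s\big(n\lambda(\mu)-C\big)=sn\lambda(\mu).\qedhere
\]
\end{proof}

\section{Proof of the lower bound of Theorem \ref{main}}\label{lower}

For a potential $g$, a word $w\in\N^n$ and a probability vector $p$ on $\N^n$, write
\[
g(w)=S_ng(\overline w),\qquad\langle p,g\rangle=\sum_wp(w)g(w).
\]
The first step replaces invariant measures by random words taking finitely many values.

\begin{lema}\label{words}
Let $0<s<\delta^*(\alpha)$. For each $j\in\N$ there are $n_j\ge j$ and a finitely supported probability vector $p_j$ on $\N^{n_j}$ such that
\begin{equation}\label{good}
|\langle p_j,f\rangle|<\tfrac1j\langle p_j,\psi\rangle\quad\text{and}\quad H(p_j)>s\langle p_j,\ell\rangle.
\end{equation}
\end{lema}

\begin{proof}
Take $\mu\in\M_{1/j}$ with $h(\mu)>s\lambda(\mu)$, and put $p(w)=\mu[w]$ for $w\in\N^n$. For $g=f,\psi,\ell$, the series $\langle p,g\rangle$ converges absolutely and lies within $C$ of $n\int g\dd\mu$, by \eqref{dist}. Together with (H2), this shows that $p$ satisfies both inequalities once $n$ is large. Fix such an $n=n_j\ge j$ and condition $p$ on a finite set $F$. As $F$ increases to $\N^n$, the three means and the entropy converge to those of $p$, also when $H(p)=\infty$. So the strict inequalities persist for large $F$.
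\end{proof}

\begin{prop}\label{lb}
We have $b(\alpha)\ge\delta^*(\alpha)$.
\end{prop}

\begin{proof}
Let $0<t<s<\delta^*(\alpha)$ and take $p_j$ from Lemma~\ref{words}. Throughout, $g$ is any of $f,\psi,\ell$. As $p_j$ has finite support, there is $M_j\ge1$ that bounds $|\log p_j(w)|$ and $|S_ig(y)|$ whenever $p_j(w)>0$, $y\in[w]$ and $i\le n_j$. We go through the vectors $p_j$ slowly, setting
\[
j(k)=\max\{j\le k:M_j\le M_1k^{1/4}\},\qquad q_k=p_{j(k)},\qquad N_m=\sum_{k\le m}n_{j(k)}.
\]
Then $j(k)\to\infty$, and hence $m=o(N_m)$.

Let $w_1,w_2,\ldots$ be independent random words with laws $q_1,q_2,\ldots$, and let $\nu$ be the law of $x=w_1w_2\cdots\in\Sigma$. The variables $g(w_k)$ and $\log q_k(w_k)$ are bounded in modulus by $M_1k^{1/4}$, and $\nu[x|N_m]=\prod_{k\le m}q_k(w_k)$. By the strong law, almost surely
\begin{equation}\label{slln}
\sum_{k\le m}g(w_k)=\sum_{k\le m}\langle q_k,g\rangle+o(m),\qquad
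\log\nu[x|N_m]=-\sum_{k\le m}H(q_k)+o(m).
\end{equation}
Fix such an $x$ and let $N_m\le n\le N_{m+1}$. In $S_ng(x)$, each complete word $w_k$ contributes $g(w_k)$ up to an error of at most $C$, and the remaining terms add up to at most $M_1(m+1)^{1/4}$ in modulus. Therefore, uniformly in such $n$,
\begin{equation}\label{key}
S_ng(x)=\sum_{k\le m}\langle q_k,g\rangle+O(m).
\end{equation}

We apply this first to $\psi$ and $f$. The sum $\Psi_m=\sum_{k\le m}\langle q_k,\psi\rangle$ is at least $\eta N_m$, so $m=o(\Psi_m)$. Also $\sum_{k\le m}\langle q_k,f\rangle=o(\Psi_m)$, by \eqref{good} and because $j(k)\to\infty$. Thus \eqref{key} gives $S_n\psi(x)\sim\Psi_m$ and $S_nf(x)=o(\Psi_m)$, that is, $x\in J(\alpha)$.

Next take $g=\ell$ and $n=N_{m+1}$. By \eqref{slln} and \eqref{good}, followed by \eqref{key} and \eqref{dist},
\[
\log\nu[x|N_m]\le-s\sum_{k\le m}\langle q_k,\ell\rangle+o(m)=s\log|I_{x|N_{m+1}}|+O(m).
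\]
For large $m$ we have $|I_{x|N_{m+1}}|\le\xi^{-N_m}$. Since $m=o(N_m)$, the right-hand side is eventually at most $t\log|I_{x|N_{m+1}}|$. Lemma~\ref{mass}, applied to the set where \eqref{slln} holds, gives $b(\alpha)\ge t$. Now let $t\to\delta^*(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{two}]
Propositions~\ref{ub} and~\ref{lb} give $b=\delta^*$ on all of $(\alpha_m,\alpha_M)$. By Lemma~\ref{exact}, $b=\delta$ at every point of this interval other than $\beta^\pm$. By Lemma~\ref{U}, this includes every point of $U$.
\end{proof}

\end{document}
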